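\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=30mm,bottom=30mm,left=25mm,right=25mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Di}{Div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\newcommand{\pa}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\tp}{{}^{\mathsf T}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\BR}{\mathbf R}
\newcommand{\lhs}{\mathbf R^3_-}
\newcommand{\bdry}{\mathbf R^3_0}
\newcommand{\Be}{\mathbf e}
\newcommand{\Bn}{\mathbf n}
\newcommand{\Bu}{\mathbf u}
\newcommand{\Bv}{\mathbf v}
\newcommand{\Bw}{\mathbf w}
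\newcommand{\Bz}{\mathbf z}
\newcommand{\By}{\mathbf y}
\newcommand{\BD}{\mathbf D}
\newcommand{\BF}{\mathbf F}
\newcommand{\BH}{\mathbf H}
\newcommand{\BI}{\mathbf I}
\newcommand{\BN}{\mathbf N}
\newcommand{\BP}{\mathbf P}
\newcommand{\BQ}{\mathbf Q}
\newcommand{\BS}{\mathbf S}
\newcommand{\BT}{\mathbf T}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathbb M}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CN}{\mathcal N}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\Fp}{\mathfrak p}
\newcommand{\Fq}{\mathfrak q}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}
\title[Viscous surface waves of infinite depth]
{A short proof of global wellposedness and decay for viscous surface waves of infinite depth}
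\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Saito and Shibata on global wellposedness and large-time
behavior for the Navier-Stokes equations with a free surface, gravity and surface tension, in a
three-dimensional fluid of infinite depth. The hypotheses and the $L_p$-$L_q$ solution class are
theirs, and three of their five decay rates are improved. We first transform the problem to the
half-space in a way that keeps the velocity solenoidal. We then obtain the decay of the linearized
flow from an energy inequality at fixed horizontal frequency and from the heat equation for the
vorticity, with no use of resolvent formulas or spectral analysis. Finally, one product estimate
shows that the nonlinear terms are integrable in time, and the contraction mapping principle applies.
Maximal regularity is needed only on time intervals of fixed length.
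\end{abstract}

\maketitle

\section{Introduction}
\subsection{Introduction}
We study a viscous incompressible fluid of infinite depth whose upper surface moves under gravity and
surface tension. At time $t$ the fluid fills $\Omega_t=\{(x',x_3)\mid x'\in\BR^2,\ x_3<h(x',t)\}$,
with boundary $\Gamma_t$ and unit outer normal $\Bn_t$. The velocity $\Bu$, the pressure $\Fp$ and
the height $h$ satisfy
\begin{equation}\label{NS}
\left\{\begin{aligned}
\pa_t\Bu+(\Bu\cdot\nabla)\Bu=\Di\BT(\Bu,\Fp),\quad \di\Bu&=0 &&\text{in $\Omega_t$},\\
\BT(\Bu,\Fp)\Bn_t&=(c_\sigma\kappa_t-c_gh)\Bn_t &&\text{on $\Gamma_t$},\\
\pa_th&=u_3-u_1\pa_1h-u_2\pa_2h &&\text{on $\Gamma_t$},\\
(\Bu,h)|_{t=0}&=(\Bu_0,h_0).
\end{aligned}\right.
\end{equation}
Here $\BT(\Bu,\Fp)=\mu\BD(\Bu)-\Fp\BI$, $\BD(\Bu)=\nabla\Bu+\tp\nabla\Bu$,
$\nabla'=\tp(\pa_1,\pa_2)$, and $\kappa_t=\nabla'\cdot(\nabla'h/\sqrt{1+|\nabla'h|^2})$.
The constants $\mu,c_g,c_\sigma$ are positive. We have normalized the density to $1$ and the
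atmospheric pressure to $0$, which is no restriction.

Saito and Shibata \cite{SaS19} solved \eqref{NS} globally in time for small data, in an
$L_p$-in-time and $L_q$-in-space class with
\begin{equation}\label{pq}
2<p<\infty,\qquad 3<q<\frac{16}5,\qquad \frac2p+\frac3q<1 .
\end{equation}
Our purpose is to prove their theorem more simply. We assume \eqref{pq} throughout and set
\begin{equation}\label{abeta}
\bar q=\frac q2,\qquad a=\frac1{\bar q}-\frac12,\qquad \beta=2a+\frac34 .
\end{equation}
Then $p>2q/(q-3)>32$ and $1/8<a<1/6$, so that $pa>1$ and $\beta>1$.

The idea is to read the decay of the linearized flow off its energy, one horizontal frequency at a
time. The result is a simple rule. The energy norm decays like $t^{-a}$. Each horizontal derivative
adds $1/2$ to the exponent, each time derivative adds $1/4$, and the first vertical derivative of the
velocity adds $1/2$. In suitable unknowns, every nonlinear term contains one factor of size
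$O(t^{-a-1/2})$ and another of size $O(t^{-a-1/4})$. It is therefore $O(t^{-\beta})$, which is
integrable because $q<16/5$. Under such a forcing, the solution keeps every decay rate of the
linearized flow up to $\beta$.

\subsection{Summary of main results}
Besov spaces are defined by real interpolation of Sobolev spaces. For $0<\theta<1$, put
$q(\theta)=2(1-1/(3-\theta))\in(1,4/3)$. The data spaces of \cite{SaS19} are
\begin{align*}
\mathbb I_{q,p}&=B^{3-1/p-1/q}_{q,p}(\BR^2)\cap B^{3-1/p-1/2}_{2,p}(\BR^2)\cap L_{\bar q}(\BR^2),\\
\mathbb J_{q,p,\theta}(h_0)&=B^{2-2/p}_{q,p}(\Omega_0)^3\cap B^{2-2/p}_{q(\theta),p}(\Omega_0)^3 .
\end{align*}

\begin{theo}[global wellposedness]\label{th:gwp}
Assume \eqref{pq} and let $0<\theta<1$. There is $r_0>0$ with the following property. Suppose that
$\delta:=\|h_0\|_{\mathbb I_{q,p}}+\|\Bu_0\|_{\mathbb J_{q,p,\theta}(h_0)}\le r_0$ and that
\begin{equation}\label{comp0}
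\di\Bu_0=0\ \text{ in $\Omega_0$},\qquad
\BD(\Bu_0)\Bn_0-(\Bn_0\cdot\BD(\Bu_0)\Bn_0)\Bn_0=0\ \text{ on $\Gamma_0$}.
\end{equation}
Then \eqref{NS} has exactly one global solution in the sense of Definition \ref{def:sol}.
\end{theo}

\begin{theo}[large-time behavior]\label{th:decay}
Let $2\le r\le q$ and $\nu=1/2-1/r$. For all $t\ge0$, the solution of Theorem \ref{th:gwp} satisfies
\begin{gather*}
\|\Bu(t)\|_{L_r(\Omega_t)}\le C\delta(1+t)^{-a-\frac32\nu},\qquad
\|\nabla\Bu(t)\|_{L_r(\Omega_t)}\le C\delta(1+t)^{-a-\frac12},\\
\|h(t)\|_{L_r(\BR^2)}\le C\delta(1+t)^{-a-\nu},\qquad
\|\nabla'h(t)\|_{L_r(\BR^2)}\le C\delta(1+t)^{-a-\frac12-\nu},\\
\|\pa_th(t)\|_{L_r(\BR^2)}\le C\delta(1+t)^{-a-\frac14-\nu}.
\end{gather*}
\end{theo}

These statements contain Theorems 1.1 and 1.2 of \cite{SaS19}. Indeed, with $\Fm=a+3\nu/2$, the five
exponents given there are, in the same order,
\[
\Fm,\qquad \frac32\Big(\frac1{\bar q}-\frac1r\Big)+\frac18,\qquad a+\nu,\qquad \Fm+\frac14,\qquad \Fm .
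\]
The first and third agree with ours. The other three are smaller than ours, because
$3/(2q)+1/8<2/q=a+1/2$ and $\nu<1/2$. The auxiliary weighted bounds of
\cite[Theorems 2.3 and 2.4]{SaS19} are recovered in Proposition \ref{pr:aux}.

\subsection{Previous research and our approach}
For a layer of finite depth, Beale proved local solvability without surface tension \cite{Beale81}
and global solvability with surface tension \cite{Beale84}. Beale and Nishida \cite{BN85} obtained
decay rates by expanding the eigenvalues at low frequency. Guo and Tice \cite{GT13} treated decay
without surface tension by a nonlinear energy method.

For infinite depth, local solutions were constructed by Pr\"uss and Simonett \cite{PS11}. Maximal
$L_p$-$L_q$ regularity for the linearized problem is due to Shibata and Shimizu \cite{SS12} in the
half-space and to Shibata \cite{Shibata20} in general domains.

The closest work is that of Saito and Shibata. In \cite{SaS16} they proved $L_r$-$L_s$ estimates for
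the linearized semigroup by locating the zeros of the Lopatinskii determinant and deforming the
contour in the explicit resolvent formula. In \cite{SaS19} they combined these estimates with kernel
bounds for a boundary problem and with time-weighted maximal regularity, and then estimated four
kinds of nonlinear terms. Related later work includes \cite{Saito21,SaS23}. We know of no other proof
of their theorem.

We keep the outline of \cite{SaS19}, namely a linear estimate with time weights followed by a
contraction, but we use no result of \cite{SaS16} or \cite{SaS19}. Two of our devices are borrowed.
The solenoidal change of unknown is Beale's \cite{Beale84}; it removes the nonlinear terms from the
divergence and kinematic equations. The Lyapunov functional at fixed frequency goes back to Umeda,
Kawashima and Shizuta \cite{UKS84}, and Tice and Zbarsky \cite{TZ18} used it for linearized viscous
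surface waves of finite depth. Infinite depth requires a further estimate, for the vertical
derivative, and we obtain it from the vorticity. Apart from Korn's inequality and textbook facts on
function spaces, we import only maximal regularity on a bounded time interval (Lemma \ref{le:MR}).
That result is also an input of \cite{SaS19}, and it carries no information about decay.

Section \ref{sec2} transforms the problem and states a linear and a nonlinear theorem in the
half-space. Section \ref{sec3} treats the homogeneous linear flow. Sections \ref{sec4} and \ref{sec5}
prove the two theorems, and Section \ref{sec6} returns to \eqref{NS}.

\section{Notation and main results}\label{sec2}
\subsection{Notation and function spaces}
Let $\lhs=\{y_3<0\}$, $\bdry=\{y_3=0\}$, $\jb t=1+|t|$, and $I_\tau=(\tau,\tau+2)$. Unless a domain
is shown, norms of velocities are taken over $\lhs$ and norms of heights over $\BR^2$. We write
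$\|\cdot\|_r$ for the $L_r$ norm, and $\wh W^1_r$ for the functions with gradient in $L_r(\lhs)$.
A hat over a function denotes its Fourier transform in $y'=(y_1,y_2)$, with variable $\xi$. We set
$\La=(-\Delta')^{1/2}$, and $\CE f$ is the harmonic extension, $\wh{\CE f}=e^{|\xi|y_3}\wh f$.
We use $L_*=L_2\cap L_q$ and the mixed-norm spaces
\[
\LL=L_2\big(\BR_-,L_{\bar q}(\BR^2)\big),\qquad
\MM=L_\infty\big(\BR_-,L_2(\BR^2)\cap L_\infty(\BR^2)\big),
\]
in which the outer variable is $y_3$.

For an interval $I$, let $H^{1/2}_p(I,L_r)=[L_p(I,L_r),W^1_p(I,L_r)]_{1/2}$ and
\[
W^{2,1}_{r,p}(I)=W^1_p(I,L_r)\cap L_p(I,W^2_r),\qquad
H^{1,1/2}_{r,p}(I)=H^{1/2}_p(I,L_r)\cap L_p(I,W^1_r).
\]
The spaces of solutions $\Bz=(\Bw,h)$, of right members $(\BF,\BH)$, and of initial data are
\begin{align*}
\EE_r(I)&=W^{2,1}_{r,p}(I)^3\times\big(W^1_p(I,W_r^{2-1/r})\cap L_p(I,W_r^{3-1/r})\big),\\
\FF_r(I)&=L_p(I,L_r)^3\times H^{1,1/2}_{r,p}(I)^3,\qquad
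\DD_r=(B^{2-2/p}_{r,p})^3\times B^{3-1/p-1/r}_{r,p}.
\end{align*}
We put $\EE=\EE_2\cap\EE_q$, $\FF=\FF_2\cap\FF_q$, and $\DD=\DD_2\cap\DD_q\cap(\LL^3\times L_{\bar q})$.
The energy norm is given by
\[
\|\Bz\|_\CH^2=\|\Bw\|_2^2+c_g\|h\|_2^2+c_\sigma\|\nabla'h\|_2^2 .
\]

The following facts are standard (see \cite{PS16,Triebel}). In them $r\in\{2,q\}$, the interval $I$
is bounded, and the constants depend on $I$ only through its length.
\begin{enumerate}[(F1)]
\item $\EE_r(I)\hookrightarrow C(\bar I,\DD_r)$, $\DD_r\hookrightarrow (W^1_r)^3\times W^2_r$, and
$\DD_q\hookrightarrow (BUC^1)^3\times BUC^2$. The map $\Bz\mapsto\Bz(0)$ on $\EE_r(\BR_+)$ has a
bounded right inverse, the same for both $r$, whose values vanish for $t\ge1$. One may cut off
$(e^{t\Delta}\Bw_0,e^{-t(1-\Delta')^{1/2}}h_0)$ in time, after extending $\Bw_0$ to $\BR^3$.
\item $\nabla:W^{2,1}_{r,p}(I)\to H^{1,1/2}_{r,p}(I)^3$ is bounded. Since $2/p+3/r<2$, the spaces
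$W^{2,1}_{r,p}(I)$ and $B^{2-2/p}_{r,p}(\lhs)$ are Banach algebras.
\item $\|\CE f(\cdot,y_3)\|_{L_s(\BR^2)}\le\|f\|_s$ for $1\le s\le\infty$, and
\[
\|\nabla\CE f\|_{W^m_r}\le C\|f\|_{W_r^{m+1-1/r}}\quad(m=0,1,2),\qquad
\|\nabla\CE(g|_{\bdry})\|_r\le C\|\nabla g\|_r .
\]
Moreover $\nabla\CE f=\CE(\nabla'f,\La f)$, and $\La f$ is a sum of Riesz transforms of the
components of $\nabla'f$.
\end{enumerate}

\subsection{Transformed problem in $\lhs$}\label{subsec:trans}
Let $\eta=\CE h$, $\zeta=\nabla\eta$, $J=1+\zeta_3$, and $\Theta_t(y)=(y',y_3+\eta(y,t))$.
If $h(t)\in B^{3-1/p-1/q}_{q,p}$, then $\eta$, $\zeta$ and $\nabla\zeta$ are bounded and continuous
by (F3). If also $|\zeta|\le1/2$, then $\Theta_t$ is a $C^2$-diffeomorphism of $\lhs$ onto
$\Omega_t$, since $y_3+\eta$ increases in $y_3$ at rate $J\ge1/2$. Its Jacobian matrix is
$\BS=\BI+\Be_3\otimes\zeta$. Under $x=\Theta_t(y)$, the operators $\nabla_x$ and $\pa_t$ become
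\[
\nabla_\zeta=\tp\BS^{-1}\nabla=\nabla-J^{-1}\zeta\,\pa_3
\qquad\text{and}\qquad \pa_t-J^{-1}(\pa_t\eta)\pa_3 .
\]
Set $\Bv=\Bu\circ\Theta_t$ and $\Fq=\Fp\circ\Theta_t$. Following \cite{Beale84}, we take as unknown
\begin{equation}\label{piola}
\Bw=J\Bv-(\zeta\cdot\Bv)\Be_3,\qquad\text{that is,}\qquad \Bv=\BP(\zeta)\Bw,\quad \BP(\zeta)=J^{-1}\BS .
\end{equation}
Since $\nabla J=\pa_3\zeta$, we have $\di\Bw=J\,\nabla_\zeta\cdot\Bv$. On $\bdry$ we have
$w_3=v_3-v_1\pa_1h-v_2\pa_2h$. Thus the divergence and kinematic equations become $\di\Bw=0$ and
$\pa_th=w_3$. In particular,
\[
\pa_t\eta=\psi,\qquad \pa_t\zeta=\nabla\psi,\qquad\text{where }\psi:=\CE(w_3|_{\bdry}).
\]

Let $\zeta'=\tp(\zeta_1,\zeta_2,0)$ and $\BQ=\BI+\zeta'\otimes\Be_3$. The vector $\Be_3-\zeta'$ is
normal to $\Gamma_t$, and $\BQ(\Be_3-\zeta')=\Be_3$. We multiply the momentum equation by $\tp\BS$
and the stress condition by $|\Be_3-\zeta'|\BQ$. Then \eqref{NS} is equivalent to
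\begin{equation}\label{lin}
\left\{\begin{aligned}
\pa_t\Bw-\Di\BT(\Bw,\Fq)=\BF,\quad \di\Bw&=0&&\text{in $\lhs$},\\
\BT(\Bw,\Fq)\Be_3+(c_g-c_\sigma\Delta')h\,\Be_3=\BH,\quad \pa_th&=w_3&&\text{on $\bdry$},\\
(\Bw,h)|_{t=0}&=\Bz_0,
\end{aligned}\right.
\end{equation}
with $(\BF,\BH)=\BN(\Bz)=(\BF(\Bz),\BH(\Bz))$ given by
\begin{align*}
\BF(\Bz)&=\pa_t\Bw-\mu\Delta\Bw-\tp\BS\big\{\BP(\zeta)\pa_t\Bw+\BP'(\zeta)[\nabla\psi]\Bw
 -J^{-1}\psi\,\pa_3\Bv+(\Bv\cdot\nabla_\zeta)\Bv-\mu(\nabla_\zeta\cdot\nabla_\zeta)\Bv\big\},\\
\BH(\Bz)&=\mu\BD(\Bw)\Be_3-\mu\BQ\,(\nabla_\zeta\Bv+\tp\nabla_\zeta\Bv)(\Be_3-\zeta')
 +c_\sigma\di\Big(\frac{\zeta'}{\sqrt{1+|\zeta'|^2}}-\zeta'\Big)\Be_3 .
\end{align*}
Here $\Bv$ stands for $\BP(\zeta)\Bw$, and $\BP'$ is the derivative of $\BP$. In \eqref{lin}, the
gradient and the boundary value of $\Fq$ are determined by $\Bz$, $\BF$ and $\BH$. We therefore call
$\Bz$ itself the solution.

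Only the shape of $\BN$ matters. Since $\BS=\BP=\BQ=\BI$ at $\zeta=0$, the linear terms cancel.
Each component of $\BH(\Bz)$ is a finite sum of terms
\begin{equation}\label{shapeH}
b(\zeta)\,\zeta\,\nabla\Bw,\qquad b(\zeta)\,\zeta\,\nabla\zeta,\qquad b(\zeta)\,\Bw\,\nabla\zeta .
\end{equation}
Here $b$ denotes functions smooth for $|\zeta|<1$, and each factor stands for one of its components.
By the product rule, each component of $\BF(\Bz)$, $\BH(\Bz)$ and $\nabla\BH(\Bz)$ is a finite sum of
terms $b(\zeta,\Bw)\,g f$, with $b$ smooth, of one of two types:
\begin{equation}\label{shape}
\begin{aligned}
&\text{(I)}&& g\in\{\zeta,\nabla\zeta\},&& f\in\{\pa_t\Bw,\nabla\Bw,\nabla^2\Bw,\nabla\zeta,\nabla^2\zeta\};\\
&\text{(II)}&& g\in\{\Bw,\psi\},&& f\in\{\nabla\Bw,\nabla\psi,\nabla\zeta,\nabla^2\zeta\}.
\end{aligned}
\end{equation}
In the cubic terms $\psi\Bw\nabla\zeta$, $\Bw\Bw\nabla\zeta$ and $\Bw\nabla\zeta\nabla\zeta$, one
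factor $\Bw$ is included in $b$.

\subsection{Definition of solutions}
We use the solution class of \cite{SaS19}.

\begin{defi}\label{def:sol}
A triple $(\Bu,\Fp,h)$ is a \emph{global solution} of \eqref{NS} if $\Theta_t$ is a diffeomorphism of
$\lhs$ onto $\Omega_t$ for every $t\ge0$, if $(\Bv,h)\in\EE_q(\BR_+)$ and
$\Fq\in L_p(\BR_+,\wh W^1_q)$, and if \eqref{NS} holds almost everywhere.
\end{defi}

A \emph{free solution} is a solution of \eqref{lin} with $\BF=0$ and $\BH=0$ that lies in
$\EE((0,T))$ for every $T<\infty$.

\subsection{Main results}
We measure $\Bz$ on $I_\tau$ by
\begin{align*}
\CZ_\tau(\Bz)&=\|\Bz\|_{\EE(I_\tau)},\qquad
\CB_\tau(\Bz)=\|\pa_t\Bw\|_{L_p(I_\tau,L_*)}+\|\Bw\|_{L_\infty(I_\tau,\MM)},\\
\CA_\tau(\Bz)&=\sum_{r\in\{2,q\}}\Big(\|\nabla\Bw\|_{H^{1,1/2}_{r,p}(I_\tau)}
+\|\nabla'h\|_{W^1_p(I_\tau,W_r^{1-1/r})\cap L_p(I_\tau,W_r^{2-1/r})}\Big).
\end{align*}
By (F1), (F2) and $W^1_2\cap W^1_q\hookrightarrow\MM$, we have $\CA_\tau+\CB_\tau\le C\CZ_\tau$.
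Let $X$ and $Y$ be the Banach spaces with norms
\begin{align*}
\|\Bz\|_X&=\sup_{\tau\ge0}\Big(\jb\tau^a\CZ_\tau(\Bz)+\jb\tau^{a+\frac14}\CB_\tau(\Bz)
+\jb\tau^{a+\frac12}\CA_\tau(\Bz)\Big),\\
\|(\BF,\BH)\|_Y&=\sup_{\tau\ge0}\jb\tau^\beta\Big(\|(\BF,\BH)\|_{\FF(I_\tau)}
+\|(\BF,\BH,\nabla\BH)\|_{L_p(I_\tau,\LL)}\Big).
\end{align*}

Let $\CN_0$ be a continuous seminorm on $\EE(I_0)$, and set $\CN_\tau(\Bz)=\CN_0(\Bz(\cdot+\tau))$.
We say that $\CN$ has \emph{gain} $\gamma\ge0$ if
\[
\CN_\tau(\Bz)\le C\tau^{-\gamma}\|\Bz(0)\|_\CH\qquad\text{for all $\tau\ge1$ and all free solutions $\Bz$.}
\]
The compatibility conditions for \eqref{lin}, with $\Bz_0=(\Bw_0,h_0)$, are
\begin{equation}\label{comp}
\di\Bw_0=0\ \text{ in $\lhs$},\qquad \mu(\pa_3w_{0j}+\pa_jw_{03})=H_j|_{t=0}\ \text{ on $\bdry$}\quad(j=1,2).
\end{equation}

\begin{theo}\label{th:lin}
Let $\Bz_0\in\DD$ and $(\BF,\BH)\in Y$ satisfy \eqref{comp}, and put
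$K=\|\Bz_0\|_\DD+\|(\BF,\BH)\|_Y$. Then \eqref{lin} has a unique solution $\Bz\in X$, and
$\|\Bz\|_X\le CK$. For every seminorm $\CN$ with gain $\gamma$,
\begin{equation}\label{inherit}
\CN_\tau(\Bz)\le C_\CN K\jb\tau^{-\min(a+\gamma,\beta)}\qquad(\tau\ge0).
\end{equation}
\end{theo}

\begin{theo}\label{th:nonlin}
There is $\delta_0>0$ with the following property. Let $\|\Bz_0\|_\DD\le\delta_0$, and assume
\eqref{comp} with $\BH|_{t=0}=\BH(\Bz_0)$. Then \eqref{lin} with $(\BF,\BH)=\BN(\Bz)$ has a solution
$\Bz$ such that $|\zeta|\le1/2$ and
\[
\|\Bz\|_X+\|\BN(\Bz)\|_Y\le C\|\Bz_0\|_\DD .
\]
It is the only solution with $J\ne0$ that lies in $\EE_q((0,T))$ for every $T<\infty$.
\end{theo}

\section{Time decay estimates: homogeneous data}\label{sec3}
This section proves the rule stated in the introduction.

\begin{theo}\label{th:free}
Let $j\ge0$ be real, $k\ge0$ an integer, and $t_*>0$. For every free solution and all $t\ge t_*$,
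\begin{align}
\|\La^j\pa_t^k\Bz(t)\|_\CH&\le Ct^{-\frac j2-\frac k4}\|\Bz(0)\|_\CH,\label{free1}\\
\|\La^j\pa_t^k\nabla\Bw(t)\|_{W^2_2}&\le Ct^{-\frac12-\frac j2-\frac k4}\|\Bz(0)\|_\CH,\label{free2}
\end{align}
where $C$ depends on $j$, $k$ and $t_*$.
\end{theo}

\subsection{Preliminaries}
Let $\Bz\in\EE_2((0,T))$ solve \eqref{lin}, and fix $\xi\ne0$ outside a null set. In this section
$\|\cdot\|$ and $(\cdot,\cdot)$, without subscripts, are the norm and the inner product of
$L_2(\BR_-)$ in the variable $y_3$, and $\wh f(0)$ is the value at $y_3=0$. Set
\[
\ell=c_g+c_\sigma|\xi|^2,\qquad E(\xi,t)=\big(\|\wh\Bw\|^2+\ell|\wh h|^2\big)^{1/2},\qquad
d(\xi,t)=\|\wh{\BD(\Bw)}\|,\qquad [\Bz]=\|E\|_{L_{\bar q'}(\{|\xi|\le1\})},
\]
where $\bar q'>2$ is the dual exponent of $\bar q$. Then $\|\Bz\|_\CH$ is a constant multiple of
$\|E\|_{L_2(\BR^2)}$. The inequalities of Minkowski and Hausdorff-Young give
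\begin{equation}\label{HY}
\big\|\,\|\wh f\|\,\big\|_{L_{\bar q'}(\BR^2)}\le C\|f\|_\LL,\qquad
[\Bz]\le C\big(\|\Bw\|_\LL+\|h\|_{\bar q}\big).
\end{equation}
Korn's inequality $\|\nabla\Bw\|_2\le C\|\BD(\Bw)\|_2$ holds on $W^1_2(\lhs)^3$; it follows from the
whole-space case by the reflection in \cite{Nitsche}. Applying it with $\wh\Bw$ restricted to
arbitrary measurable sets of frequencies, we get
\begin{equation}\label{korn}
|\xi|\,\|\wh\Bw\|+\|\pa_3\wh\Bw\|\le Cd .
\end{equation}

Let $\ph\in W^1_2(\BR_-)^3$ satisfy $i\xi_1\ph_1+i\xi_2\ph_2+\pa_3\ph_3=0$, and let $\BD_\xi$ be $\BD$
with $\nabla'$ replaced by $i\xi$. Since $\nabla\Fq\in L_2$ and $\xi\neq0$, we have
$\wh\Fq\in W^1_2(\BR_-)$. Integration by parts in \eqref{lin} then gives
\begin{equation}\label{weak}
(\pa_t\wh\Bw,\ph)+\frac\mu2\big(\wh{\BD(\Bw)},\BD_\xi\ph\big)+\ell\,\wh h\,\overline{\ph_3(0)}
=(\wh\BF,\ph)+\wh\BH(0)\cdot\overline{\ph(0)} .
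\end{equation}
The choice $\ph=\wh\Bw$ yields the energy identity
\begin{equation}\label{energy}
\pa_tE^2+\mu d^2=2\re\big\{(\wh\BF,\wh\Bw)+\wh\BH(0)\cdot\overline{\wh\Bw(0)}\big\}.
\end{equation}
Our second test function is the potential flow $\ph^*=\tp(i\xi_1,i\xi_2,|\xi|)e^{|\xi|y_3}$. It satisfies
$\|\ph^*\|^2=|\xi|$ and $\|\BD_\xi\ph^*\|\le C|\xi|^{3/2}$. From $\di\Bw=0$ we obtain
\begin{equation}\label{trace}
(\wh\Bw,\ph^*)=\int_{-\infty}^0\pa_3\big(e^{|\xi|y_3}\wh w_3\big)\,dy_3=\wh w_3(0)=\pa_t\wh h,
\qquad\text{hence}\qquad |\wh w_3(0)|^2\le|\xi|\,\|\wh\Bw\|^2 .
\end{equation}

\begin{lemm}\label{le:freq}
\begin{enumerate}[$(1)$]
\item There is $c>0$ such that every free solution satisfies, for $t\ge0$,
\begin{gather}
E(\xi,t)\le C\exp\Big(-\frac{c|\xi|^2t}{1+|\xi|}\Big)E(\xi,0),\label{pointwise}\\
\|\Bz(t)\|_\CH\le C\jb t^{-a}\big(\|\Bz(0)\|_\CH+[\Bz(0)]\big).\label{decay-a}
\end{gather}
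\item Every solution $\Bz\in\EE_2(I_0)$ of \eqref{lin} satisfies
$[\Bz(2)]\le C[\Bz(0)]+C\|(\BF,\BH,\nabla\BH)\|_{L_2(I_0,\LL)}$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) By \eqref{weak} with $\ph=\ph^*$ and by \eqref{trace},
\[
\big|\pa_t^2\wh h+|\xi|\ell\,\wh h\big|\le C|\xi|^{3/2}d .
\]
Put $\rho=|\xi|/(1+|\xi|)$ and $G=\rho\re\big(\overline{\wh h}\,\pa_t\wh h\big)$. By \eqref{trace},
$|G|\le|\xi|^{1/2}\ell^{-1/2}E^2\le CE^2$, and
\begin{align*}
\pa_tG&\le\rho|\xi|\,\|\wh\Bw\|^2-\rho|\xi|\ell|\wh h|^2+C\rho|\xi|^{3/2}d\,|\wh h|\\
&\le-\tfrac12\rho|\xi|E^2+\tfrac32\rho|\xi|\,\|\wh\Bw\|^2+C\rho|\xi|^2\ell^{-1}d^2
\le-\tfrac12\rho|\xi|E^2+Cd^2 .
\end{align*}
The last step uses $\rho\le\min(1,|\xi|)$, $|\xi|^2\le C\ell$ and \eqref{korn}. Choose $\ep>0$ small,
independently of $\xi$. Then $V=E^2+\ep G$ is comparable to $E^2$, and \eqref{energy} gives
$\pa_tV\le-\frac\ep2\rho|\xi|E^2$. This proves \eqref{pointwise}.

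Now integrate the square of \eqref{pointwise} in $\xi$. The part $|\xi|>1$ decays exponentially.
Since $2a+2/\bar q'=1$, H\"older's inequality bounds the part $|\xi|\le1$ by
\[
C\big\|e^{-c|\xi|^2t}\big\|_{L_{1/(2a)}(\{|\xi|\le1\})}[\Bz(0)]^2\le C\jb t^{-2a}[\Bz(0)]^2 .
\]

(2) We have $|\wh\BH(0)|\le C\|(\wh\BH,\pa_3\wh\BH)\|$, and $|\wh\Bw(0)|\le C(E+d)$ by \eqref{korn}.
Thus \eqref{energy} and Gronwall's inequality give
\[
E(\xi,2)^2\le CE(\xi,0)^2+C\int_0^2\|(\wh\BF,\wh\BH,\pa_3\wh\BH)\|^2\,dt .
\]
Take the norm of $L_{\bar q'/2}(\{|\xi|\le1\})$ and use \eqref{HY}.
\end{proof}

\subsection{Proof of Theorem \ref{th:free}}
By \eqref{energy}, the norm $\|\Bz(t)\|_\CH$ of a free solution does not increase. Average $\Bz$ over
horizontal translations and forward time translations, against a smooth probability density of small
support. This gives free solutions that converge to $\Bz$ and whose initial energy is no larger.
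Hence we may assume that every $\La^j\pa_t^k\Bz$ is again a free solution. Let $\|\Bz(0)\|_\CH=1$.
In Steps 1--3, $t$ is bounded below by an arbitrary positive number, on which the constants may depend.

\smallskip\noindent{\bf Step 1: Horizontal derivatives.}
By \eqref{pointwise},
\begin{equation}\label{s1}
\|\La^j\Bz(t)\|_\CH\le C(t^{-j/2}+t^{-j})\le Ct^{-j/2}.
\end{equation}

\smallskip\noindent{\bf Step 2: The vertical derivative.}
The vorticity $\omega=\curl\Bw$ solves $\pa_t\omega=\mu\Delta\omega$. On $\bdry$ the tangential stress
vanishes, so $\omega'=(\omega_1,\omega_2)$ equals $2(\pa_2w_3,-\pa_1w_3)$ there. By \eqref{trace} and
\eqref{s1},
\[
\|\omega'(t)\|_{L_2(\bdry)}\le 2\|\La^{3/2}\Bw(t)\|_2\le Ct^{-3/4}.
\]
The sine transform $W(\xi,\lambda,t)=\int_{-\infty}^0\wh{\omega'}\sin(\lambda y_3)\,dy_3$ satisfies
\[
\pa_tW+\mu(|\xi|^2+\lambda^2)W=-\mu\lambda\,\wh{\omega'}|_{y_3=0} .
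\]
By \eqref{energy} and Korn's inequality, $\int_0^\infty\|\nabla\Bw\|_2^2\,dt\le C$. So there is
$t_0\in(t/2,t)$ with $\|\omega'(t_0)\|_2\le Ct^{-1/2}$. The norm of $\lambda e^{-\mu\lambda^2s}$ in
$L_2(\BR_+,d\lambda)$ is $Cs^{-3/4}$. Duhamel's formula and Plancherel's theorem therefore give
\[
\|\omega'(t)\|_2\le\|\omega'(t_0)\|_2+C\int_{t_0}^t(t-s)^{-3/4}s^{-3/4}\,ds\le Ct^{-1/2}.
\]
Since $\di\Bw=0$, every component of $\pa_3\Bw$ is a linear combination of components of $\omega'$
and $\nabla'\Bw$. Hence
\begin{equation}\label{s2}
\|\nabla\Bw(t)\|_2\le Ct^{-1/2}.
\end{equation}

\smallskip\noindent{\bf Step 3: The time derivative.}
Take $\ph=\pa_t\wh\Bw$ in \eqref{weak} and apply \eqref{trace} to $\pa_t\Bw$. This gives
$\|\pa_t\wh\Bw\|^2+\frac\mu2\pa_td^2\le|\xi|\ell^2|\wh h|^2$. Also
$\ell|\pa_t\wh h|^2\le|\xi|\ell\|\wh\Bw\|^2$ by \eqref{trace}. Adding, we obtain
\[
\|\pa_t\wh\Bw\|^2+\ell|\pa_t\wh h|^2+\frac\mu2\pa_td^2\le|\xi|\ell E^2 .
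\]
Integrate over $\BR^2\times(t/2,t)$. Since $\|\pa_t\Bz\|_\CH$ does not increase, \eqref{s1} and
\eqref{s2} give
\[
\frac t2\|\pa_t\Bz(t)\|_\CH^2\le C\|\nabla\Bw(t/2)\|_2^2
+C\int_{t/2}^t\big(\|\La^{1/2}\Bz\|_\CH^2+\|\La^{3/2}\Bz\|_\CH^2\big)\,ds\le Ct^{1/2}.
\]
Thus
\begin{equation}\label{s3}
\|\pa_t\Bz(t)\|_\CH\le Ct^{-1/4}.
\end{equation}

\smallskip\noindent{\bf Step 4: Iteration.}
Cut $(0,t)$ into $k+2$ equal parts. Apply \eqref{s1} to $\Bz$ on the first part. Apply \eqref{s3}
to $\La^j\Bz,\dots,\La^j\pa_t^{k-1}\Bz$ on the next $k$ parts. On the last part, apply either the
monotonicity of the energy or \eqref{s2} to $\La^j\pa_t^k\Bz$. This proves \eqref{free1}, and also
\eqref{free2} with $L_2$ in place of $W^2_2$.

To finish, note that $\|f\|_{W^2_2}\le C\|(f,\La^2f,\Delta f)\|_2$ on $\lhs$. Indeed
$\pa_3^2f=\Delta f+\La^2f$, and $\|\pa_3\wh f\|^2\le C\|\wh f\|\,\|\pa_3^2\wh f\|$ on the half-line.
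Apply this first to $\omega$, for which $\mu\Delta\omega=\pa_t\omega$, and then to $\nabla\Bw$, for
which $\Delta\nabla\Bw=-\nabla\curl\omega$. We get
\[
\|\nabla\Bw\|_{W^2_2}\le C\|(\nabla\Bw,\La^2\nabla\Bw,\pa_t\nabla\Bw)\|_2 .
\]
The same inequality for $\La^j\pa_t^k\Bw$ gives \eqref{free2}. \qed

\begin{coro}\label{co:gain}
\begin{enumerate}[$(1)$]
\item The seminorms $\CZ$, $\CB$, $\CA$ have gains $0$, $1/4$, $1/2$.
\item Let $2\le r\le q$ and $\nu=1/2-1/r$. The suprema over $I_\tau$ of
\[
\|\Bw\|_r,\qquad \|\nabla\Bw\|_r,\qquad \|h\|_r,\qquad \|\nabla'h\|_r,\qquad \|w_3\|_{L_r(\bdry)}
\]
have gains $3\nu/2$, $1/2$, $\nu$, $1/2+\nu$, $1/4+\nu$, respectively.
\end{enumerate}
\end{coro}

\begin{proof}
Let $\Bz$ be free with $\|\Bz(0)\|_\CH=1$, and let $t\ge1$. By Theorem \ref{th:free}, every norm
$W^m_2(\BR^2)$ of $h$ and $\pa_th$ is $O(1)$, and every such norm of $\nabla'h$ and $\pa_t\nabla'h$ is
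$O(t^{-1/2})$. Moreover
\[
\|\Bw\|_2\le1,\qquad \|\pa_t\Bw\|_{W^1_2}\le Ct^{-1/4},\qquad
\|(\nabla\Bw,\pa_t\nabla\Bw)\|_{W^2_2}\le Ct^{-1/2}.
\]
Part (1) follows from these bounds, the embeddings $W^1_2(\lhs)\hookrightarrow L_q$ and
$W^1_p(I,L_r)\hookrightarrow H_p^{1/2}(I,L_r)$, and
\[
\|\Bw\|_\MM\le C\|\Bw\|_2^{1/2}\|\pa_3\Bw\|_2^{1/2}+C\|\nabla\Bw\|_{W^1_2}\le Ct^{-1/4}.
\]
The seminorms in (2) are continuous by (F1). Their gains follow from Theorem \ref{th:free}, the
equation $w_3=\pa_th$ on $\bdry$, and the Sobolev inequalities
\begin{equation}\label{GN}
\|f\|_{L_r(\lhs)}\le C\|f\|_2^{1-3\nu}\|\nabla f\|_2^{3\nu},\qquad
\|g\|_{L_r(\BR^2)}\le C\|\La^{2\nu}g\|_2 .
\end{equation}
This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:lin}}\label{sec4}
\subsection{Preliminaries}
We quote the maximal regularity theorem from \cite[Section 4]{Shibata20}; see also
\cite[Theorem 1.4]{SS12} for zero initial data. In \cite{Shibata20}, gravity is covered by the lower
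order term in the boundary condition, and $\BH$ is given for all $t\in\BR$, which we arrange by
reflection and a cut-off.

\begin{lemm}\label{le:MR}
Let $1<p,r<\infty$, $2/p+1/r<1$, and $0<T<\infty$. Suppose that $\Bz_0\in\DD_r$ and
$(\BF,\BH)\in\FF_r((0,T))$ satisfy \eqref{comp}. Then \eqref{lin} has a unique solution
$\Bz\in\EE_r((0,T))$, $\Fq\in L_p((0,T),\wh W^1_r)$, and
\[
\|\Bz\|_{\EE_r((0,T))}\le C_T\big(\|\Bz_0\|_{\DD_r}+\|(\BF,\BH)\|_{\FF_r((0,T))}\big).
\]
\end{lemm}

We use this for $r=2$ and $r=q$. If the data belong to both classes, the two solutions coincide, for
the following reason. Extend both by zero to $t<0$, and convolve their difference in $(y',t)$ with a
function in $C_0^\infty(\BR^2\times\BR_+)$. The result $(\Bw,\Fq,h)$ solves \eqref{lin} with zero
data. For the convolved $L_2$ solution, the height is smooth, and the velocity, its time derivative,
its gradient, the horizontal derivatives of its gradient, and the horizontal pressure gradient lie in
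$L_p((0,T),W^1_2)$. Since $W^1_2\hookrightarrow L_q$, the height $h$ has the regularity required in
$\EE_q$, and $\Bw$, $\pa_t\Bw$, $\nabla\Bw$, $\nabla'\nabla\Bw$, $\nabla'\Fq$ lie in $L_p((0,T),L_q)$.
The equations then place $\pa_3^2\Bw$ and $\pa_3\Fq$ in this space too. By uniqueness for $r=q$, every
such convolution vanishes, and so does the difference.

\subsection{Decomposition in time}
By Lemma \ref{le:MR}, there is a unique solution $\Bz$ that lies in $\EE((0,T))$ for all $T$. It
remains to prove \eqref{inherit}. The bound $\|\Bz\|_X\le CK$ then follows from Corollary
\ref{co:gain}(1), because $a+1/2<\beta$.

Choose $\chi\in C_0^\infty((-1,1))$ with $\sum_{k\in\mathbf Z}\chi(t-k)=1$; in particular $\chi(0)=1$.
For $k\ge0$, let $\Bz^k$ solve \eqref{lin} with right members $\chi(t-k)(\BF,\BH)$. Its initial value
is $\Bz_0$ if $k=0$ and zero otherwise, so \eqref{comp} holds. Put $t_k=\max(k-1,0)$. Then $\Bz^k$
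vanishes for $t<t_k$ and is free for $t>t_k+2$, and $\Bz=\sum_{k\ge0}\Bz^k$ is a locally finite sum.
Lemma \ref{le:MR} with $T=6$, Lemma \ref{le:freq}(2) and \eqref{HY} give
\begin{equation}\label{piece}
\|\Bz^k\|_{\EE((t_k,t_k+6))}+\|\Bz^k(t_k+2)\|_\CH+[\Bz^k(t_k+2)]\le CK\jb k^{-\beta}.
\end{equation}

Let $\alpha=\min(a+\gamma,\beta)$. We claim that
\begin{equation}\label{piece2}
\CN_\tau(\Bz^k)\le CK\jb{\tau-k}^{-\alpha}\jb k^{-\beta}\qquad(\tau\ge0,\ k\ge0).
\end{equation}
If $\tau\le t_k-2$, the left side is zero. If $t_k-2<\tau\le t_k+4$, the claim follows from
\eqref{piece} and the continuity of $\CN_0$. If $\tau>t_k+4$, write $\tau=t_k+2+2s$ with $s>1$.
The definition of gain, \eqref{decay-a} and \eqref{piece} give
\[
\CN_\tau(\Bz^k)\le Cs^{-\gamma}\|\Bz^k(t_k+2+s)\|_\CH\le CKs^{-\gamma-a}\jb k^{-\beta},
\]
which proves the claim.

The larger of $\jb k$ and $\jb{\tau-k}$ is at least $\jb\tau/2$, and $\alpha\le\beta$. Hence
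\[
\jb{\tau-k}^{-\alpha}\jb k^{-\beta}\le C\jb\tau^{-\alpha}\big(\jb k^{-\beta}+\jb{\tau-k}^{-\beta}\big).
\]
Since $\beta>1$, summing \eqref{piece2} over $k$ gives \eqref{inherit}. \qed

\section{Proof of Theorem \ref{th:nonlin}}\label{sec5}
\subsection{Estimates of the nonlinear terms}
\begin{lemm}\label{le:N}
There is $\ep_0>0$ such that, if $\|\Bz\|_X,\|\wt\Bz\|_X\le\ep_0$, then $|\zeta|,|\wt\zeta|\le1/2$ and
\[
\|\BN(\Bz)-\BN(\wt\Bz)\|_Y\le C\big(\|\Bz\|_X+\|\wt\Bz\|_X\big)\|\Bz-\wt\Bz\|_X .
\]
The same holds with $X$ and $Y$ replaced by $\EE_q(I_\tau)$ and $\FF_q(I_\tau)$, uniformly in $\tau$.
\end{lemm}

\begin{proof}
Write $I=I_\tau$, $\CA=\CA_\tau(\Bz)$ and $\CB=\CB_\tau(\Bz)$.

\smallskip\noindent{\bf Step 1: The factors.}
We have
\begin{gather}
\|(\zeta,\nabla\zeta)\|_{L_\infty(I,\MM)}+\|\zeta\|_{W^1_p(I,L_\infty)}+\|\nabla\zeta\|_{W^1_p(I,L_*)}
+\|(\nabla\Bw,\nabla^2\Bw,\nabla\psi,\nabla^2\zeta)\|_{L_p(I,L_*)}\le C\CA,\label{facA}\\
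\|(\Bw,\psi)\|_{L_\infty(I,\MM)}+\|\pa_t\Bw\|_{L_p(I,L_*)}\le C\CB.\label{facB}
\end{gather}
Indeed, $\zeta=\CE(\nabla'h,\La h)$, and the Riesz transforms are bounded on the Besov and
Slobodeckii spaces that occur. The time trace theorem bounds $\nabla'h$ by $C\CA$ in
$C(\bar I,B_{r,p}^{2-1/p-1/r})$ for $r=2,q$. Since
$B_{2,p}^{1-1/p-1/2}\cap B_{q,p}^{1-1/p-1/q}\hookrightarrow L_2\cap L_\infty$ on $\BR^2$, the first
term of \eqref{facA} is controlled by (F3). For the second term, use
$W_q^{1-1/q}(\BR^2)\hookrightarrow L_\infty$. The remaining bounds are immediate from (F3).
In particular, $|\zeta|\le1/2$ if $\ep_0$ is small.

\smallskip\noindent{\bf Step 2: The products.}
H\"older's inequality in $y'$, with $1/\bar q=a+1/2$ and $2<1/a<\infty$, gives
\begin{equation}\label{product}
\|gf\|_{L_*\cap\LL}\le C\|g\|_\MM\|f\|_{L_*}.
\end{equation}
By \eqref{facA} and \eqref{facB}, every product in \eqref{shape} therefore satisfies
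\[
\|gf\|_{L_p(I,L_*\cap\LL)}\le C\CA(\CA+\CB).
\]
It remains to bound the terms \eqref{shapeH} in $H^{1/2}_p(I,L_r)$ for $r=2,q$. Multiplication by an
element of $W^1_p(I,L_\infty)$ is bounded on $L_p(I,L_r)$ and on $W^1_p(I,L_r)$, hence on
$H^{1/2}_p(I,L_r)$. This and the product rule give
\[
\|(\zeta\,\nabla\Bw,\zeta\,\nabla\zeta)\|_{H^{1/2}_p(I,L_r)}\le C\CA^2,\qquad
\|\Bw\,\nabla\zeta\|_{W^1_p(I,L_r)}\le C\CA\CB .
\]

\smallskip\noindent{\bf Step 3: Conclusion.}
We have $\CA(\CA+\CB)\le 2\jb\tau^{-\beta}\|\Bz\|_X^2$. Each product in Step 2 is bilinear in $\Bz$,
and the bounds apply equally when its two factors come from different elements of $X$. The
coefficients $b(\zeta,\Bw)$ are bounded and Lipschitz functions of $\Bz$ with values in
$L_\infty(\lhs\times I)$. The coefficients $b(\zeta)$ in \eqref{shapeH} have the same property with
values in $W^1_p(I,L_\infty)$. The first assertion now follows from
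\[
bgf-\wt b\,\wt g\wt f=(b-\wt b)gf+\wt b\,(g-\wt g)f+\wt b\,\wt g\,(f-\wt f).
\]
For the second assertion, repeat the argument with $r=q$ only, with $L_q$ and $L_\infty$ in place of
$L_*$ and $\MM$, and without $\LL$.
\end{proof}

\subsection{Construction and uniqueness of solutions}
\noindent{\bf Step 1: Existence.}
Let $R=2C_1\|\Bz_0\|_\DD$ and $\mathcal S=\{\Bz\in X\mid\Bz(0)=\Bz_0,\ \|\Bz\|_X\le R\}$. This set is
closed, and by (F1) it is nonempty if the constant $C_1$ is large. We also take $C_1$ at least as
large as the constant in $\|\Bz\|_X\le CK$ of Theorem \ref{th:lin}, and then $\delta_0$ so small that
$R\le\ep_0$.

Let $\Bz\in\mathcal S$. The functions $\Bw,\nabla\Bw,\zeta,\nabla\zeta$ are continuous in $(y,t)$, so
$\BH(\Bz)|_{t=0}=\BH(\Bz_0)$ and \eqref{comp} holds. Let $\Phi(\Bz)$ be the solution of \eqref{lin}
with data $\Bz_0$ and $\BN(\Bz)$. Since $\BN(0)=0$, Theorem \ref{th:lin} and Lemma \ref{le:N} give
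\[
\|\Phi(\Bz)\|_X\le R/2+CR^2,\qquad \|\Phi(\Bz)-\Phi(\wt\Bz)\|_X\le CR\,\|\Bz-\wt\Bz\|_X
\qquad(\Bz,\wt\Bz\in\mathcal S).
\]
For small $\delta_0$, the map $\Phi$ is a contraction of $\mathcal S$. Its fixed point $\Bz$ is a
solution with the stated bounds.

\smallskip\noindent{\bf Step 2: Uniqueness.}
Let $\wt\Bz$ be a second solution, and suppose that
$T=\sup\{t\ge0\mid\wt\Bz=\Bz\text{ on }[0,t]\}$ is finite. For $0<\ep<1$, put
$m_\ep=\|\wt\Bz-\Bz\|_{\EE_q((T,T+\ep))}$, which tends to $0$ with $\ep$. Define $\By$ on $I_T$ as
$\wt\Bz-\Bz$ on $(T,T+\ep)$, as its even reflection about $T+\ep$ on $(T+\ep,T+2\ep)$, and as zero
afterwards. Since $\By(T)=0$, we have $\|\By\|_{\EE_q(I_T)}\le2m_\ep$.

Solve \eqref{lin} on $I_T$ with zero initial value and right members $\BN(\Bz+\By)-\BN(\Bz)$. By the
uniqueness in Lemma \ref{le:MR}, this solution equals $\wt\Bz-\Bz$ on $(T,T+\ep)$. For small
$\delta_0$ and $\ep$, Lemma \ref{le:MR} and the second assertion of Lemma \ref{le:N} give
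\[
m_\ep\le C(\delta_0+m_\ep)m_\ep\le m_\ep/2 .
\]
Thus $m_\ep=0$, which contradicts the definition of $T$. \qed

\section{Proof of Theorem \ref{th:gwp} and Theorem \ref{th:decay}}\label{sec6}
\subsection{Proof of Theorem \ref{th:gwp}}
\noindent{\bf Step 1: The initial data.}
Let $\zeta_0=\nabla\CE h_0$. By (F3) and real interpolation,
$\|\zeta_0\|_{B^{2-1/p}_{r,p}}\le C\delta$ for $r=2,q$. In particular
$\|\zeta_0\|_{W^1_\infty}\le C\delta$. For small $r_0$, composition with $\Theta_0$ is thus bounded
from $W^m_r(\Omega_0)$ to $W^m_r(\lhs)$ for $m=0,2$, uniformly in $h_0$. By interpolation,
$\Bv_0=\Bu_0\circ\Theta_0$ satisfies
\[
\|\Bv_0\|_{B^{2-2/p}_{r,p}}\le C\delta
\]
for $r=q(\theta)$ and $r=q$. The same bound follows for all $r$ in between, including $2$ and $\bar q$.

Define $\Bw_0$ by \eqref{piola}. By (F2), its norm in $B^{2-2/p}_{r,p}$ is at most $C\delta$ for
$r=2,q$. Moreover $|\Bw_0|\le C|\Bv_0|$ and
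\[
B^{2-2/p}_{\bar q,p}(\lhs)\hookrightarrow W^1_{\bar q}\big(\BR_-,L_{\bar q}(\BR^2)\big)\hookrightarrow\LL .
\]
Hence $\Bz_0=(\Bw_0,h_0)$ satisfies $\|\Bz_0\|_\DD\le C\delta$. Finally, \eqref{comp0} implies
\eqref{comp} with $\BH|_{t=0}=\BH(\Bz_0)$, because $\BQ$ maps normal vectors of $\Gamma_0$ to
multiples of $\Be_3$.

\smallskip\noindent{\bf Step 2: The solution.}
For small $r_0$, Theorem \ref{th:nonlin} gives $\Bz$ with $\|\Bz\|_X+\|\BN(\Bz)\|_Y\le C\delta$.
Each $\Theta_t$ is a $C^2$-diffeomorphism, and Subsection \ref{subsec:trans} shows that
$\Bu=(\BP(\zeta)\Bw)\circ\Theta_t^{-1}$, $\Fp=\Fq\circ\Theta_t^{-1}$ and $h$ solve \eqref{NS}.

By (F3), $\zeta$ is small in the algebra $W^{2,1}_{r,p}(I_\tau)$ for $r=2,q$. Expanding $J^{-1}$ in a
geometric series, we get $\|(\Bv,h)\|_{\EE(I_\tau)}\le C\delta\jb\tau^{-a}$. The same bound holds for
$\nabla\Fq=\BF(\Bz)-\pa_t\Bw+\mu\Delta\Bw$ in $L_p(I_\tau,L_*)$. Since $pa>1$, we may sum the $p$th
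powers over $\tau=0,2,4,\dots$ and obtain
\begin{equation}\label{global}
\|(\Bv,h)\|_{\EE(\BR_+)}+\|\nabla\Fq\|_{L_p(\BR_+,L_*)}\le C\delta .
\end{equation}
So $(\Bu,\Fp,h)$ is a global solution.

For any other global solution, $J\ne0$, and \eqref{piola} and (F2) produce a solution of the
transformed problem that lies in $\EE_q((0,T))$ for all $T$. It equals $\Bz$ by Theorem
\ref{th:nonlin}. \qed

\subsection{Proof of Theorem \ref{th:decay}}
Apply \eqref{inherit} to $\Bz$, with $K\le C\delta$, for the five seminorms of Corollary
\ref{co:gain}(2). In each case $a+\gamma\le1/2+1/q<\beta$, so the exponent obtained is $a+\gamma$.
This gives the asserted bounds for $h$, $\nabla'h$ and $\pa_th=w_3|_{\bdry}$, and those for $\Bw$ and
$\nabla\Bw$ in place of $\Bu$ and $\nabla\Bu$. To return to $\Bu$, note that $1/2\le J\le3/2$ and
\[
|\Bu\circ\Theta_t|\le C|\Bw|,\qquad |(\nabla\Bu)\circ\Theta_t|\le C\big(|\nabla\Bw|+|\nabla\zeta|\,|\Bw|\big),
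\]
while $\|\nabla\zeta(t)\|_\infty\le C\delta\jb t^{-a-1/2}$ by \eqref{facA}. \qed

\medskip
The detailed statements \cite[Theorems 2.3 and 2.4]{SaS19} also bound the solution in the norm used
there for the contraction. That norm consists of the quantities in \eqref{global}, those in Theorem
\ref{th:decay} (with $\Bv$ in place of $\Bu$ and the exponents listed after that theorem), norms of
$\eta$ that (F3) bounds by \eqref{global}, and the following ones.

\begin{prop}\label{pr:aux}
Let $r\in\{2,q\}$, $\nu=1/2-1/r$ and $\Fm=a+3\nu/2$. The solution satisfies
\begin{gather*}
\|\pa_t\eta(t)\|_2+\jb t^{\Fm+\frac14}\|\nabla\eta(t)\|_{W^1_r}+\jb t^{\Fm+\frac12}\|\nabla\pa_t\eta(t)\|_r
\le C\delta\qquad(t\ge0),\\
\|\jb t^{1/2}(\pa_t\Bv,\nabla^2\Bv)\|_{L_p(\BR_+,L_q)}
+\|\jb t^{3/4}(\nabla^2\pa_t\eta,\nabla^3\eta)\|_{L_p(\BR_+,L_q)}\le C\delta .
\end{gather*}
\end{prop}

\begin{proof}
By \eqref{trace}, $\|\pa_t\eta\|_2=\|\psi\|_2\le\|\Bw\|_2\le C\delta$. For $l\ge1$ we have
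$\|\nabla^l\CE f\|_2=C_l\|\La^{l-1/2}f\|_2$. So for a free solution of unit initial energy and $t\ge1$,
Theorem \ref{th:free} and \eqref{GN} give
\[
\|\nabla^l\pa_t^k\eta\|_r\le Ct^{-\frac l2+\frac14-\frac k4-\frac32\nu},\qquad
\|\pa_t\Bw\|_r\le Ct^{-\frac14-\frac32\nu}.
\]
Hence the suprema over $I_\tau$ of $\|\nabla\eta\|_{W^1_r}$ and $\|\nabla\psi\|_r$ have gains
$1/4+3\nu/2$ and $1/2+3\nu/2$. Since $\Fm+1/2<1<\beta$, the first line follows from \eqref{inherit}.

In the same way, \eqref{inherit} shows that the $L_p(I_\tau,L_q)$ norms of $\pa_t\Bw$, $\nabla^2\Bw$ and
$(\nabla^2\pa_t\eta,\nabla^3\eta)$ are at most $C\delta$ times $\jb\tau^{-1/2-1/(2q)}$,
$\jb\tau^{-1/2-a}$ and $\jb\tau^{-1}$, respectively. The functions $\pa_t(\Bv-\Bw)$ and
$\nabla^2(\Bv-\Bw)$ are sums of terms \eqref{shape}, so their norms are at most
$C\delta\jb\tau^{-\beta}$. Summation over $\tau$ gives the second line, because $p/(2q)$, $pa$ and
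$p/4$ all exceed $1$.
\end{proof}

\begin{rema}
The proof of Theorem \ref{th:gwp} does not use the relation $\bar q=q/2$. It works whenever
$3<q\le6$, $2/p+3/q<1$, and $\bar q\in(1,2)$ satisfies $1/\bar q-1/2>\max(1/8,1/p)$, with $\bar q$ in
place of $q(\theta)$ in the hypothesis on $\Bu_0$. This allows equal exponents, for instance $p=q=6$
with $\bar q<3/2$.
\end{rema}

\end{document}
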